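# A Seifert matrix proof of the signature bound for the doubly slice genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orson and Powell proved that every Levine–Tristram signature of a knot, including those at roots of the Alexander polynomial, bounds its doubly slice genus from below. We prove this directly from the Seifert matrix definition of the signature, using general position and one exact sequence in ordinary homology. The proof gives more: a knot of doubly slice genus $g$ has a Seifert matrix that becomes block anti-diagonal when at most $g$ rows and the corresponding columns are deleted.

## 1. Introduction

Write $S^4=D_+\cup_{S^3}D_-$ as a union of two 4-balls. Embeddings are topological and locally flat, so the smooth case is included.

A knot $K\subset S^3$ is a *cross-section* of a closed connected orientable surface $S\subset S^4$ if $S\cap D_+$ and $S\cap D_-$ are properly embedded surfaces with boundary $K$. The surface $S$ is *unknotted* if it bounds an embedded 3-dimensional handlebody. The *doubly slice genus* $g_{ds}(K)$, introduced by Livingston and Meier [LM], is the least genus of an unknotted surface with cross-section $K$.

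For $\omega\in S^1\setminus\{1\}$, the Levine–Tristram signature is
$$\sigma_\omega(K)=\operatorname{sign}\big((1-\omega)V+(1-\bar\omega)V^T\big),$$
where $V$ is any Seifert matrix of $K$.

**Theorem 1** (Orson–Powell [OP, Theorem 1.1]). *For every knot $K$ and every $\omega\in S^1\setminus\{1\}$,*
$$|\sigma_\omega(K)|\le g_{ds}(K).$$

### Previous proofs

Orson and Powell express $\sigma_\omega(K)$ as a signature defect of the zero-surgery on $K$. This uses bordism, Novikov additivity and the computation of a twisted intersection form. They then build two 4-manifolds bounded by the zero-surgery. They estimate the twisted Betti numbers of these manifolds using Poincaré duality, universal coefficients over $\mathbb C[t^{\pm1}]$ and Euler characteristics. Conway and Orson [CO, Theorem 1.2] extended the bound to coloured links, again by four-dimensional methods with twisted coefficients.

An elementary argument was known in genus zero. Sumners [S] showed that a doubly slice knot has a hyperbolic Seifert matrix, so all its signatures vanish. Conway and Orson [CO, Section 5] extended this to doubly slice links.

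### What is new

We extend Sumners' theorem to arbitrary genus and obtain Theorem 1 as an immediate consequence.

**Theorem 2.** *If $K$ is a cross-section of an unknotted surface of genus $g$, then $K$ has a Seifert matrix*
$$V=\begin{pmatrix}0&A&*\\ B&0&*\\ *&*&*\end{pmatrix}$$
*whose diagonal blocks are square of sizes $p,q,r\ge 0$, with $r\le g$.*

The sizes $p$ and $q$ need not be equal. To our knowledge, Theorem 2 for $g>0$ and the resulting proof of Theorem 1 are new. Cutting a 3-manifold along the equator is the idea of the genus zero case [S, CO], and Step 2 below is the classical push-off argument of Levine [L]. The additional observation is that the failure of Sumners' splitting is measured by a subgroup of the first homology of the handlebody.

The proof uses no auxiliary 4-manifolds, covering spaces, twisted homology or four-dimensional description of $\sigma_\omega$. Roots of the Alexander polynomial need no special treatment.

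## 2. The proof

### Theorem 2 implies Theorem 1

Take $g=g_{ds}(K)$ and $V$ as in Theorem 2, and put $Q=(1-\omega)V+(1-\bar\omega)V^T$. Deleting the last $r$ rows and columns of $Q$ leaves a Hermitian matrix
$$Q_0=\begin{pmatrix}0&C\\ C^*&0\end{pmatrix}.$$
Conjugation by $\operatorname{diag}(I_p,-I_q)$ takes $Q_0$ to $-Q_0$. So $Q_0$ has the same number $k$ of positive and of negative eigenvalues, whether or not it is singular.

A subspace on which $Q$ is definite loses at most $r$ dimensions when intersected with $\mathbb C^{p+q}\times 0$. Hence the numbers of positive and of negative eigenvalues of $Q$ both lie between $k$ and $k+r$. Therefore $|\sigma_\omega(K)|\le r\le g$. ∎

### Proof of Theorem 2

Let $S$ be the unknotted surface. Choose a genus $g$ handlebody $M$ with boundary $S$ that is in general position with respect to the equator. Explicitly:

> **(GP)** $F=M\cap S^3$ is a compact surface with boundary $K$, and $M=M\times 0$ has a thickening $M\times[-1,1]\subset S^4$ that meets $S^3$ exactly in $F\times[-1,1]$.

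This is standard transversality, also used in [CO, Section 1.1]. Section 3 gives the details and references.

The thickening orients $F$, and we choose its direction to match the orientation of $K$. The Seifert form on $H_1(F)$ is
$$\theta(x,y)=\operatorname{lk}(x\times 0,\;y\times 1).$$
Homology has integer coefficients. Put $M_\pm=M\cap D_\pm$. By (GP), $M_\pm\times[-1,1]\subset D_\pm$.

**Step 1: split $H_1(F)$.** The surface $F$ cuts $M$ into $M_+$ and $M_-$, so excision gives $H_2(M,F)=H_2(M_+,F)\oplus H_2(M_-,F)$. Since $H_2(M)=0$, the exact sequence of the pair $(M,F)$ reads
$$0\longrightarrow H_2(M_+,F)\oplus H_2(M_-,F)\overset{\partial}{\longrightarrow}H_1(F)\longrightarrow H_1(M)\cong\mathbb Z^g .$$
The image of the last map is free of some rank $r\le g$. With $L_\pm=\partial H_2(M_\pm,F)$, it follows that
$$H_1(F)\cong L_+\oplus L_-\oplus\mathbb Z^r .$$

**Step 2: $\theta$ vanishes on $L_+\times L_+$ and on $L_-\times L_-$.** Cycles $x,y$ representing classes in $L_+$ bound 2-chains $a,b$ in $M_+$. Then $x\times0$ and $y\times1$ bound the disjoint chains $a\times 0$ and $b\times 1$ in the 4-ball $D_+$. So their linking number is zero. The same argument applies to $L_-$ in $D_-$.

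Thus $\theta$ has a matrix of the required shape in a basis adapted to the splitting.

**Step 3: make $F$ connected.** Let $F_0$ be the component of $F$ with boundary $K$, and suppose that $F$ also has closed components. Since $S^3\setminus F_0$ is connected, some closed component $F_1$ is joined to $F_0$ by an arc whose interior misses $F$. By routing the arc around a small meridian of $K$, we can make it reach $F_0$ from either side. We can therefore tube $F_0$ to $F_1$ compatibly with their orientations.

Represent our basis of $H_1(F)$ by curves missing the feet of the tube. The tubing replaces $F_0\sqcup F_1$ by a connected sum, so these curves still form a basis, and their linking numbers are unchanged. Repeating this gives a connected Seifert surface for $K$ with the same matrix. ∎

**Remark.** The argument gives $|\sigma_\omega(K)|\le b_1(M)$ for any compact connected orientable 3-manifold $M\subset S^4$ whose boundary has cross-section $K$. Indeed, with rational coefficients the exact sequence still shows that $L_++L_-$ has codimension at most $b_1(M)$. Replace $L_-$ by a complement of $L_+\cap L_-$ in $L_-$ and continue as before.

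## 3. Details on general position

In the smooth category, (GP) is elementary. Since $S$ is transverse to $S^3$, so is $M$ near its boundary. Perturb the rest of $M$ to be transverse. Then thicken $M$ by the flow of a vector field that is transverse to $M$ and tangent to $S^3$.

In the locally flat category we use the following foundational theorems in place of their smooth counterparts. See [FNOP] for a survey.

* **Collars and isotopies** [B, EK]. The boundary of a manifold has a collar. A two-sided locally flat hypersurface without boundary has a bicollar. A locally flat isotopy of a closed surface in $S^4$ extends to an ambient isotopy.

* **Normal bundles** [FQ, Theorems 9.3A and 9.3D]. A compact proper locally flat surface in a 4-manifold has a normal vector bundle extending any given one of its boundary. Any two normal vector bundles of a closed surface agree near that surface, after a bundle isomorphism and an ambient isotopy fixing the surface.

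* **Transversality** [Q; FQ, Section 9.5]. Let $X$ and $Z$ be locally flat hypersurfaces in a 4-manifold, all without boundary, with $X$ and $Z$ closed as subsets. Call $Z$ *transverse* to a bicollar $X\times\mathbb R$ if $Z\cap X$ is a surface and $Z$ agrees with $(Z\cap X)\times\mathbb R$ near $X$. If this holds outside a compact set, then it holds everywhere after $Z$ is moved by a compactly supported ambient isotopy.

We derive (GP) from these in three steps.

*A product neighbourhood.* Take any handlebody $M'$ bounded by $S$. Its interior is two-sided by orientability, so it has a bicollar. Slide $S$ inwards along a collar to the boundary of a smaller copy of $M'$. This isotopy is locally flat, since it is locally a translation in the collar coordinate. Extend it to an ambient isotopy, and apply the inverse of the final homeomorphism to the smaller copy.

The result is a handlebody $M$ with $\partial M=S$ and a product neighbourhood $\widehat M\times\mathbb R$, where $\widehat M$ is $M$ with an open external collar attached. The collar and bicollar coordinates give $S$ a normal bundle $S\times\mathbb R^2$, in which $M$ appears as $S\times[0,\infty)\times0$.

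*Near the boundary.* Extend one tubular neighbourhood of $K$ in $S^3$ to normal bundles of both $S\cap D_+$ and $S\cap D_-$. Their union is a normal bundle of $S$ that meets $S^3$ exactly in the fibres over $K$. By uniqueness of normal bundles, we may move $\widehat M\times\mathbb R$, fixing $S$, so that
$$S^3\cap(S\times D^2)=K\times D^2$$
for a small disc $D^2\subset\mathbb R^2$. Thus $S^3$ is transverse to the bicollar near $S$.

*In the interior.* Apply transversality in $S^4\setminus S$ to $X=\operatorname{int}M$ and $Z=S^3\setminus K$. The isotopy has compact support, so it extends by the identity over $S$. Instead of moving $S^3$, move $\widehat M\times\mathbb R$ by the inverse isotopy. Since $M$ is compact, there is now an $\varepsilon>0$ with
$$S^3\cap(M\times[-\varepsilon,\varepsilon])=F\times[-\varepsilon,\varepsilon].$$
Rescaling gives (GP).

Finally, $F$ is bicollared in $S^3$ and standard near $K$, so it is tame and can be used to compute Seifert matrices. The excision in Step 1 is valid because, after taking the product with $(-1,1)$, we are cutting a 4-manifold along a locally flat hypersurface, namely a piece of the equator.
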